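\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bba}{\mathbb{A}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\scrQ}{\mathscr{Q}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\frW}{\mathfrak{W}}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mat}[2]{\mathscr{M}_{#1\times #2}}
\newcommand{\Zb}[2]{\mathcal{Z}^{p}(#1;#2)}
\newcommand{\Ze}[2]{\mathcal{Z}^{p}_{\mathrm{eq}}(#1;#2)}

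\title[Coning the Chern cycles]{A cone construction for the Chern cycles in $BGL$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14C17, 19E15}

\begin{document}

\begin{abstract}
We give a short proof of Lima-Filho's theorem that certain determinantal cycles represent the universal Chern classes in $CH^p(B_\bullet GL_n;0)$. After a pull-back which leaves this group unchanged, the $p$-th cycle differs from a special Schubert cycle by the boundary of one explicit chain, obtained by adding a vertex to each simplex. The proof works with integer coefficients over any field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Chern classes from higher $K$-theory to higher Chow groups are built, by the method of H.~Gillet \cite{Gi}, out of universal classes $\mbc_p\in CH^p(B_\bullet GL_n;0)$. S.~Bloch \cite[\S7]{Bl86} obtained these from the projective bundle formula, which determines them without exhibiting representatives. Explicit cocycles with values in other complexes go back to \cite{BMS} and \cite{Go}. For Bloch's own complex, P.~Lima-Filho \cite{LF} found the following formula.

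Let $1\le p\le n$, and let $\bbd^p_n$ be the subscheme of the space $\mat nn$ of $n\times n$ matrices defined by the maximal minors of the last $n-p+1$ columns. For $r\ge0$ let $C^p_{n,r}$ be its inverse image under
\[
L_{n,r}\colon GL_n^{r}\times\Delta^r\to\mat nn,\qquad
L_{n,r}=t_0I+t_1A_1+t_2A_1A_2+\dots+t_rA_1\cdots A_r .
\]
The $p$-th \emph{Chern cycle} is the sequence $\frC^p_n=([C^p_{n,r}])_{r\geq0}$. Write $\jmath_n(A)=\operatorname{diag}(A,1)$. The purpose of this note is to give a simpler proof of the main result of \cite{LF}, which is Theorem~4.6 there.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} (Lima-Filho) {\it Over any field, $\frC^p_n$ is a cycle of degree $0$ in the equidimensional complex $\Ze{B_\bullet GL_n}{*}$, and its class is $\mbc_p$. Moreover $\jmath_n^*\frC^p_{n+1}=\frC^p_n$ as cycles.}
\medskip

The argument in \cite{LF}, the only earlier one we know, verifies Grothendieck's relation on the universal projective bundle. For this it compares two chain-level products through the Eilenberg--Zilber and Alexander--Whitney maps, constructs cycles for the powers of the hyperplane class, and computes their intersections with the Chern cycles by decomposing determinantal ideals; see \cite[\S\S1.3, 3.2, 4.1 and B.1]{LF}.

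We replace all of these steps by one boundary formula. Let $U$ be the variety of $n\times(n+p)$ matrices $X$ of rank $n$, and let $\bar X$ denote the last $n$ columns of $X$. The bar construction $U_\bullet$ of the action of $GL_n$ on $U$ has flat maps
\[
B_\bullet GL_n\xleftarrow{\ \pi\ }U_\bullet\xrightarrow{\ q\ }\Gr,
\]
where $\Gr$ is a Grassmannian. Now $L_{n,r}$ is the affine simplex with vertices $I,A_1,\dots,A_1\cdots A_r$. \emph{Add $\bar X$ as one more vertex}, and let $\frW$ be the chain of inverse images of $\bbd^p_n$ in the enlarged simplices. Listing their faces gives
\[
d\frW=\pi^*\frC^p_n-q^*[\Omega],
\]
where $\Omega\subset\Gr$ is the special Schubert scheme representing the $p$-th Chern class. Since $\pi^*$ is an isomorphism in codimension $p$, this identifies the class of $\frC^p_n$.

Besides the definition of Chern classes and textbook intersection theory, we quote two results on higher Chow groups. One is homotopy invariance. The other is Suslin's comparison theorem, which serves only to identify the group used in \cite{LF} with Bloch's. No result of \cite{LF} is used, and the few facts needed about determinantal schemes are proved below.

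The ingredients have well-known sources. Replacing a point by a large open subset of a representation is the device of Totaro \cite{To} and Edidin--Graham \cite{EG}. The computation of $[\Omega]$ is the classical one behind the Thom--Porteous formula \cite[\S14.4]{Fu}. Adjoining a vertex is the standard way to contract a bar resolution. The closest precedent for $\frW$ that we know is due to Iwasa and Kai \cite[\S1.2]{IK}. They attach divisors to a section of a line bundle on a simplicial scheme by affine interpolation, and compare two sections by a linear homotopy; in higher codimension they take cup products. What is added here is the observation that a single matrix-valued cone identifies the Chern cycles directly in every codimension.

Section \ref{sec:prelim} fixes the setting and Section \ref{sec:det} treats $\bbd^p_n$ and $\Omega$. The cone is constructed in Section \ref{sec:cone}, and the theorem is deduced in Section \ref{sec:chern}.

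\section{Preliminaries on higher Chow groups}\label{sec:prelim}

\subsection{Conventions and notation}
Schemes are quasi-projective over a field $\Bbbk$, and inverse images are scheme-theoretic. We fix $1\le p\le n$ and put $G=GL_n$ and $m=n-p+1$. The coface $\partial_i\colon\Delta^{s-1}\to\Delta^s$ inserts a zero as the $i$-th barycentric coordinate, $0\le i\le s$.

Let $f\colon Y'\to Y$ be a morphism of smooth varieties and $Z\subset Y$ a closed subscheme of pure codimension $p$. The equality of cycles
\begin{equation}\label{eq:pull}
f^*[Z]=[f^{-1}Z]
\end{equation}
holds in each of the following cases.
\begin{enumerate}[(a)]
\item $f$ is flat \cite[Lemma 1.7.1]{Fu}.
\item $f$ embeds a hypersurface whose equation is a nonzerodivisor on $Z$ \cite[Lemma 1.7.2]{Fu}.
\item $f$ is a closed embedding and $f^{-1}Z$ is generically reduced of pure codimension $p$. Indeed, at each generic point of $f^{-1}Z$ the equations of $Y'$ form a regular system of parameters on $Z$, so the multiplicity is one \cite[Prop.~7.2]{Fu}.
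\end{enumerate}

\subsection{Cycle complexes of simplicial schemes}
For a smooth variety $Y$, the group $\Zb Ys$ is free on the subvarieties of codimension $p$ in $Y\times\Delta^s$ that meet all faces properly. Those which are dominant and equidimensional over $\Delta^s$ generate the subgroup $\Ze Ys$. Both give complexes with differential $\partial=\sum_i(-1)^i\partial_i^*$. We use two theorems.
\begin{itemize}
\item[(H)] The pull-back $\Zb Y*\to\Zb{\bba^a\times Y}*$ is a quasi-isomorphism \cite[Thm.~2.1]{Bl86}.
\item[(S)] If $Y$ is affine and $p\le\dim Y$, the inclusion $\Ze Y*\subset\Zb Y*$ is a quasi-isomorphism \cite{Su}, \cite[Thm.~18.3]{MVW}.
\end{itemize}

Let $Y_\bullet$ be a simplicial smooth variety with flat face maps $\delta_j$, and put $\delta=\sum_j(-1)^j\delta_j^*$. With the signs of \cite[Def.~1.1]{LF}, its cycle complex is
\begin{equation}\label{eq:d}
\Zb{Y_\bullet}k=\prod_{r\ge0}\Zb{Y_r}{r+k},\qquad
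(d\beta)_r=\partial\beta_r+(-1)^{k-1}\delta\beta_{r-1},
\end{equation}
where $\beta_{-1}=0$. Its homology is $CH^p(Y_\bullet;k)$, and the subcomplex $\Ze{Y_\bullet}*$ is defined in the same way. A map of double complexes that is a quasi-isomorphism on each column ($r$ fixed) is a quasi-isomorphism on these total complexes. Indeed, its mapping cone has acyclic columns, so a primitive of any cycle can be found one component at a time, for $r=0,1,2,\dots$.

For a right $G$-variety $Y$, the bar construction $B_\bullet(Y)$ has terms $Y\times G^r$. Its face $\delta_0$ sends $(y,A_1,\dots,A_r)$ to $(y\cdot A_1,A_2,\dots,A_r)$; for $0<j<r$ the face $\delta_j$ replaces the pair $A_j,A_{j+1}$ by $A_jA_{j+1}$; and $\delta_r$ omits $A_r$. Taking $Y=\operatorname{Spec}\Bbbk$ gives $B_\bullet G$.

\begin{remark}\label{rem:eq}
In \cite{LF} the group $CH^p(B_\bullet G;0)$ is defined by the equidimensional complex. The inclusion into \eqref{eq:d} identifies the two definitions. For $\delta$ vanishes on the column $r=0$, so in both complexes this column is a direct summand, and it is zero in degree $0$ because $p>0$. To the other columns (S) applies, as $\dim G^r\ge p$ for $r\geq1$.
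\end{remark}

\begin{lemma}\label{lem:open}
Let $U\subset\bba^a$ be open, with complement $F$ of codimension greater than $p$. For every smooth variety $Y$, the pull-back $\Zb Y*\to\Zb{U\times Y}*$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By (H), it is enough to see that the restriction $\Zb{\bba^a\times Y}s\to\Zb{U\times Y}s$ is bijective. For each face $\Delta'\subseteq\Delta^s$, the set $F\times Y\times\Delta'$ has codimension greater than $p$ in $\bba^a\times Y\times\Delta'$. So no generator of the source lies over $F$, and the closure of a generator of the target still meets all faces properly.
\end{proof}

\subsection{Chern classes}\label{ss:chern}
We recall the definition from \cite[\S7]{Bl86} and \cite[\S2]{Gi}; see also \cite{Bl94} for the foundations. Let $\scrF$ be locally free of rank $n$ on $Y_\bullet$, and let $\xi=c_1(\scrO(1))$ on $P_\bullet=\operatorname{Proj}\operatorname{Sym}\scrF$. Then $CH^*(P_\bullet;0)$ is free over $CH^*(Y_\bullet;0)$ on $1,\xi,\dots,\xi^{n-1}$, and the classes $c_i(\scrF)\in CH^i(Y_\bullet;0)$ are defined by $c_0=1$ and
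\begin{equation}\label{eq:groth}
\sum_{i=0}^n(-1)^i\,c_i(\scrF)\,\xi^{n-i}=0 .
\end{equation}
Pulling this relation back along a flat simplicial map $f$ gives
\begin{equation}\label{eq:nat}
f^*c_p(\scrF)=c_p(f^*\scrF).
\end{equation}
We regard a smooth variety as a constant simplicial scheme, and a cycle $Z$ on it as the cycle $(Z,0,0,\dots)$ of \eqref{eq:d}. This recovers its usual Chow groups and Chern classes.

The universal $n$-plane bundle $\bbe_{n\bullet}$ is the bar construction on row vectors, and in \cite[\S4.1]{LF} the classes $\mbc_p$ are normalized by \eqref{eq:groth} on the bundle of lines in $\bbe_{n\bullet}$. Thus $\mbc_p=c_p(\scrE)$, where $\scrE$ is the sheaf of linear forms on $\bbe_{n\bullet}$. (The dual convention changes $\mbc_p$ by $(-1)^p$.) Linear forms on rows are columns, so $\scrE$ is the sheaf of sections of $B_\bullet(\mat n1)\to B_\bullet G$ for the action $v\cdot A=A^{-1}v$.

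\section{Determinantal schemes}\label{sec:det}

This section is classical; we include the proofs for completeness.

\subsection{Matrices with a kernel}
For $1\le b\le a$, let $D_{a,b}\subset\mat ab$ be the zero scheme of the $b\times b$ minors, and let $\widetilde D_{a,b}\subset\mat ab\times\bbp^{b-1}$ be the scheme of pairs $(M,[v])$ with $Mv=0$.

\begin{lemma}\label{lem:det}
The scheme $\widetilde D_{a,b}$ is a smooth variety of codimension $a$. The scheme $D_{a,b}$ is irreducible and generically reduced of codimension $a-b+1$, and the projection $\widetilde D_{a,b}\to D_{a,b}$ is birational.
\end{lemma}

\begin{proof}
The scheme $\widetilde D_{a,b}$ is a vector bundle of rank $a(b-1)$ over $\bbp^{b-1}$, and it maps onto $D_{a,b}$. Write $M=\left(\begin{smallmatrix}P&y\\R&z\end{smallmatrix}\right)$ with $P$ square of size $b-1$. Where $P$ is invertible, a column operation shows that $D_{a,b}$ is defined by $z=RP^{-1}y$. There $\widetilde D_{a,b}$ is defined by the same equations together with $[v]=[-P^{-1}y:1]$. So the projection is an isomorphism over a nonempty open subset of $D_{a,b}$, and all the assertions follow.
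\end{proof}

In particular $\bbd:=\bbd^p_n=\mat n{(p-1)}\times D_{n,m}$ is generically reduced of codimension $p$. It does not contain $I$. It is stable, as a scheme, under left multiplication by $G$, since it is defined by the vanishing of a wedge product of columns.

\subsection{The special Schubert cycle}
Let $U\subset\mat n{(n+p)}$ be the open set of matrices of rank $n$. By Lemma \ref{lem:det}, transposed, its complement has codimension $p+1$. Let $\Gr$ be the Grassmannian of rank $n$ quotients of $\Bbbk^{n+p}$, with universal quotient $\scrO^{n+p}\to\scrQ$. Viewing $X\in U$ as a quotient map defines a smooth surjection $q\colon U\to\Gr$, invariant under the action $X\cdot A=A^{-1}X$.

Let $\sigma\colon\scrO^m\to\scrQ$ be the restriction of the universal quotient to the last $m$ summands, and let $\Omega\subset\Gr$ be the zero scheme of $\wedge^m\sigma$. If $\bar X$ denotes the last $n$ columns of $X$, then
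\begin{equation}\label{eq:omega}
q^{-1}\Omega=\{X\in U\mid\bar X\in\bbd\}.
\end{equation}

\begin{lemma}\label{lem:schubert}
The scheme $\Omega$ has pure codimension $p$, and $[\Omega]$ represents $c_p(\scrQ)$.
\end{lemma}

\begin{proof}
Let $\widetilde\Omega\subset\Gr\times\bbp^{m-1}$ be the zero scheme of $\scrO(-1)\to\scrO^m\to\scrQ$, and let $\pr$ be the projection to $\Gr$. The base change of $\widetilde\Omega\to\Omega$ along $q$ is the base change of $\widetilde D_{n,m}\to D_{n,m}$ along the smooth map $U\to\mat nm$ that takes the last $m$ columns. By Lemma \ref{lem:det}, therefore, $\Omega$ has pure codimension $p$, $\widetilde\Omega$ has pure codimension $n$, and $\pr_*[\widetilde\Omega]=[\Omega]$.

On a smooth variety, a zero scheme of the expected codimension represents the top Chern class \cite[Prop.~14.1]{Fu}. Hence $[\widetilde\Omega]$ represents $c_n(\scrQ\otimes\scrO(1))=\sum_ic_i(\scrQ)h^{n-i}$, where $h=c_1(\scrO(1))$. The map $\pr_*$ extracts the coefficient of $h^{m-1}=h^{n-p}$.
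\end{proof}

\section{Constructing the cone}\label{sec:cone}

Put $U_\bullet=B_\bullet(U)$. Let $\pi\colon U_\bullet\to B_\bullet G$ be the projection, and write $q\colon U_\bullet\to\Gr$ also for the map $(X,A_1,\dots,A_r)\mapsto q(X)$. Both are flat simplicial maps. We abbreviate $L_r=L_{n,r}$ and $C_r=C^p_{n,r}=L_r^{-1}\bbd$; note that $C_0=\emptyset$.

\begin{definition}
For $r\ge0$, give $\Delta^{r+1}$ the barycentric coordinates $(\tau,t_0,\dots,t_r)$. Define $K_r\colon U_r\times\Delta^{r+1}\to\mat nn$ by
\[
K_r=\tau\bar X+t_0I+t_1A_1+t_2A_1A_2+\dots+t_rA_1\cdots A_r ,
\]
and set $W_r=K_r^{-1}\bbd$ and $\frW=([W_r])_{r\ge0}$.
\end{definition}

\begin{lemma}\label{lem:flat}
The schemes $C_r$ and $W_r$ are generically reduced of pure codimension $p$. They are flat over $\Delta^r$ and $\Delta^{r+1}$ respectively, with fibers of pure codimension $p$ or empty. In particular $\frC^p_n\in\Ze{B_\bullet G}0$ and $\frW\in\Ze{U_\bullet}1$.
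\end{lemma}

\begin{proof}
Let $e\in\Delta^{r+1}$ be the vertex at which all coordinates but $t_0$ vanish, and let $S=\Delta^{r+1}-\{e\}$. Over $e$ we have $K_r=I\notin\bbd$, so $W_r$ lies over $S$. The coordinates $X$ and $B_i=A_1\cdots A_i$ make $U_r$ an open subset of the vector space $\mat n{(n+p)}\times\mat nn^{\,r}$. At each point of $S$ the linear map
\[
(X,B_1,\dots,B_r)\longmapsto\tau\bar X+t_1B_1+\dots+t_rB_r
\]
is onto $\mat nn$, because one of its coefficients is nonzero. Thus $(K_r,\pr_S)\colon U_r\times S\to\mat nn\times S$ is the composite of an open immersion, a surjection of vector bundles over $S$, and the translation by $t_0I$. It is therefore smooth, and $W_r$ inherits the stated properties from $\bbd\times S$. Flatness implies that each component dominates the simplex. For $C_r$, omit $X$ and $\tau$ from the argument.
\end{proof}

\begin{proposition}\label{prop:cone}
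In $\Zb{U_\bullet}0$ one has $d\frW=\pi^*\frC^p_n-q^*[\Omega]$.
\end{proposition}

\begin{proof}
The face $\partial_0$ of $\Delta^{r+1}$ is $\tau=0$, and the face $\partial_{j+1}$ is $t_j=0$. Restricting $K_r$ to a face deletes one summand. Omitting identity maps from the notation, we get
\begin{align*}
K_r\circ\partial_0&=L_r\circ\pi &&(r\ge0),\\
K_0\circ\partial_1&=\bar X,\\
K_r\circ\partial_1&=A_1\cdot(K_{r-1}\circ\delta_0)&&(r\ge1),\\
K_r\circ\partial_{j+1}&=K_{r-1}\circ\delta_j&&(1\le j\le r).
\end{align*}
The third line is the identity
\[
\tau\bar X+t_0A_1+t_1A_1A_2+\cdots=A_1\,(\tau A_1^{-1}\bar X+t_0I+t_1A_2+\cdots).
\]
Take inverse images of $\bbd$. The factor $A_1$ has no effect because $\bbd$ is $G$-stable, and the second line gives $q^{-1}\Omega$ by \eqref{eq:omega}. We may pass from schemes to cycles by \eqref{eq:pull}: case (a) applies to $\pi$, $q$ and the $\delta_j$, and case (b) applies to the $\partial_i$ because $W_r$ is flat over $\Delta^{r+1}$. The alternating sums are
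\[
\partial[W_0]=\pi^*[C_0]-q^*[\Omega],\qquad
\partial[W_r]=\pi^*[C_r]-\delta[W_{r-1}]\quad(r\ge1).
\]
By \eqref{eq:d} with $k=1$, this is the assertion.
\end{proof}

\section{The class of the Chern cycles}\label{sec:chern}

\begin{theorem}[Lima-Filho]\label{thm:main}
Over any field, $\frC^p_n$ is a cycle of degree $0$ in the equidimensional complex $\Ze{B_\bullet GL_n}{*}$, and its class is $\mbc_p$. Moreover $\jmath_n^*\frC^p_{n+1}=\frC^p_n$ as cycles.
\end{theorem}

\begin{proof}
The chain $\frC^p_n$ is equidimensional by Lemma \ref{lem:flat}. Applying $d$ to Proposition \ref{prop:cone} gives $\pi^*d\frC^p_n=0$. Since $\pi$ is flat and surjective, $\pi^*$ is injective on chains, so $d\frC^p_n=0$.

By Remark \ref{rem:eq} we may compute the class of $\frC^p_n$ in Bloch's complex. Each column of $X$ is an equivariant map $U\to\mat n1$, hence a section of $\pi^*\scrE$; see \S\ref{ss:chern}. Together the columns give a surjection $\scrO^{n+p}\to\pi^*\scrE$ on $U_\bullet$ with kernel $\ker X$. This is also the kernel of $\scrO^{n+p}\to q^*\scrQ$, so $\pi^*\scrE\cong q^*\scrQ$. Proposition \ref{prop:cone}, Lemma \ref{lem:schubert} and \eqref{eq:nat} now give, in $CH^p(U_\bullet;0)$,
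\[
\pi^*[\frC^p_n]=q^*[\Omega]=q^*c_p(\scrQ)=\pi^*c_p(\scrE)=\pi^*\mbc_p .
\]
The complement of $U$ has codimension $p+1$. By Lemma \ref{lem:open}, $\pi^*$ is a quasi-isomorphism on each column, and hence on total complexes. Therefore $[\frC^p_n]=\mbc_p$.

For the last assertion, extend $\jmath_n$ to $\mat nn$ by the same formula. The maximal minors of the last $m+1$ columns of $\operatorname{diag}(M,1)$ are, apart from zeros, those of the last $m$ columns of $M$. So $\jmath_n^{-1}\bbd^p_{n+1}=\bbd^p_n$. Since $\sum t_i=1$, we also have $L_{n+1,r}\circ(\jmath_n^{\times r}\times1)=\jmath_n\circ L_{n,r}$. Hence the inverse image of $C^p_{n+1,r}$ under $\jmath_n^{\times r}\times1$ is $C^p_{n,r}$. This scheme is generically reduced of pure codimension $p$ by Lemma \ref{lem:flat}, and case (c) of \eqref{eq:pull} gives the equality of cycles.
\end{proof}

\end{document}
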